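# A short proof of the conformal dimension bounds for branching right-angled Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cashen, Dani, Schreve and Stark proved that the boundary of a right-angled Coxeter group whose graph has $(n,m)$-branching has conformal dimension at least $1+\log n/\log(3m-7)$. They deduced that hyperbolic right-angled Coxeter groups with Pontryagin sphere boundary have unbounded conformal dimension. We give short direct proofs of both results, using no round trees, curve families or earlier estimates of conformal dimension. The lower bound comes from a telescoping sum and Hölder's inequality. It holds under a weaker hypothesis and with $2m-5$ in place of $3m-7$.

## 1. Introduction

Graphs are finite, nonempty and simplicial, and $\operatorname{Lk}(u)$ is the set of neighbours of a vertex $u$. The right-angled Coxeter group $W_\Gamma$ is generated by the vertices of $\Gamma$, with the relations that each vertex is an involution and adjacent vertices commute. A *short path* is an induced path $[u,v]$ or $[u,w,v]$ with one or two edges.

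**Definition.** Let $n\ge1$ and $m\ge5$. A graph has *weak $(n,m)$-branching* if every vertex has valence at least $n+1$ and the following holds. For every short path $P$, every end $u$ of $P$, and all distinct $u_1,\dots,u_n\in\operatorname{Lk}(u)\setminus P$, there are induced cycles $H_1,\dots,H_n$ of length between $5$ and $m$ with
$$H_i\supset P\cup\{u_i\},\qquad H_i\cap H_j=P\quad(i\ne j).$$

The *$(n,m)$-branching* condition of [CDSS] asks instead that the union $\bigcup_i H_i$ be induced. It implies weak branching. Indeed, a chord of $H_i$ would be an edge of another $H_j$, so both its ends would lie in $P$, and $P$ is induced.

**Theorem 1.** *If $\Gamma$ has weak $(n,m)$-branching, then $W_\Gamma$ is hyperbolic and*
$$\operatorname{Confdim}(\partial W_\Gamma)\ \ge\ 1+\frac{\log n}{\log(2m-5)}.$$

**Theorem 2.** *For every prime power $q$ there is a hyperbolic right-angled Coxeter group whose boundary is the Pontryagin sphere and has conformal dimension at least $1+\log q/\log 7$. In particular, there are infinitely many quasi-isometry classes of such groups.*

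### Previous results

Cashen, Dani, Schreve and Stark [CDSS, §§4–6] proved Theorem 1 for $(n,m)$-branching graphs, with $3m-7$ in place of $2m-5$. From it they obtained Pontryagin sphere boundaries with conformal dimension tending to infinity. Their proof has four parts:

1. They build a combinatorial round tree, strip by strip, as a convex subcomplex of the Davis complex.
2. They apply Mackay's conformal dimension bound for round trees [Mac, Theorem 7.2].
3. They find families of cycles with induced union in incidence graphs, by counting or by computing in coordinates.
4. They embed these graphs in surfaces, using a relative version of Dranishnikov's subdivision.

I know of no simpler proof. The recent paper [Ma] takes their lower bound as an input. Earlier examples that are not right-angled are due to Field, Gupta, Lyman and Stark [FGLS], also via round trees. For incidence graphs of generalized polygons, sharper bounds come from Bourdon's work on Fuchsian buildings; see [CDSS, §6.1]. The paper [CDSS] also contains a logically independent theorem on algebraic fibering. We do not treat it here; see [IMN] for later work.

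### What is new

Section 3 replaces parts 1 and 2, *including Mackay's theorem*, by one elementary argument. We average a Lipschitz function over pieces of limit sets of walls. A difference of two such averages is at most $1/n$ times a sum of at most $n(2m-5)$ differences of the same kind, one step further from the identity. Iterating this inequality bounds Hausdorff measure from below.

No subcomplex is built, so the choices made at different places need not fit together, and there is no convexity to check. In particular, unions of cycles need not be induced, which reduces part 3 to the axioms of a projective plane. Part 4 is replaced by one explicit triangulated disc.

The branching condition is from [CDSS], as is the plan of deducing Theorem 2 from projective planes and Fischer's theorem. The use of Hölder's inequality descends from the length–area arguments of Pansu [Pa] and Bourdon [Bo]. The recursion resembles the edge replacement rules of [AE]. Our disc is the collared cone of [IMN] with a second collar, which lets it be attached along a walk that is not an induced cycle.

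## 2. Standard facts

**Words.** We use Tits' solution of the word problem [Da, §3.4]. A word in the vertices of $\Gamma$ is geodesic if and only if any two occurrences of a letter are separated by a letter that does not commute with it. Two geodesic words for the same element differ by swaps of consecutive commuting letters. We write $|g|$ for word length.

Identify a nonempty clique of $\Gamma$ with the product of its letters. For cliques $c,c'$, write $c\to c'$ if each letter of $c'$ fails to commute with some letter of $c$. Call a sequence $c_1\to c_2\to\cdots$ *normal*. This is the Cartier–Foata normal form [CF].

**(N)** *A normal sequence spells a geodesic word, and distinct finite normal sequences represent distinct elements.*

To see this, suppose $x\in c_i\cap c_j$ with $i<j$. Some $y\in c_{j-1}$ does not commute with $x$. Then $j-1\neq i$, and $y$ separates the two occurrences of $x$. For uniqueness, note that $c_1$ is the set of letters that can be swapped to the front. Cancel it and use induction.

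**Boundaries.** By Moussong's theorem, $W=W_\Gamma$ is hyperbolic if $\Gamma$ has no induced $4$-cycle [Da, Corollary 12.6.3]. In that case let $S(g)\subset\partial W$ be the set of endpoints of geodesic rays in the Cayley graph that start at $1$ and pass through $g$. Fix a visual metric $d$ on $\partial W$ of diameter at most $1$. Thus $d(\xi,\zeta)$ is comparable to $\lambda^{(\xi|\zeta)}$ for some $\lambda\in(0,1)$, where $(\xi|\zeta)$ is the Gromov product [BH, III.H.3]. So there is a constant $C_0$ with the following properties.

**(V1)** $\operatorname{diam}_d S(g)\le C_0\lambda^{|g|}$ *for all $g$.*

**(V2)** *If two geodesic rays from $1$ have endpoints at distance at most $\lambda^r$, then their points at time $r$ are at distance at most $C_0$.*

A metric $\rho$ inducing the topology of $\partial W$ is *quasisymmetric to $d$* if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
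$$\frac{\rho(x,y)}{\rho(x,z)}\le\eta\!\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever }x\ne z.$$
The conformal dimension of $\partial W$ is the infimum of the Hausdorff dimensions of these metrics. It is finite and is a quasi-isometry invariant of $W$ [MT, Chapter 3]. We use quasisymmetry only through the following consequence.

**(Q)** *If $A\cap B\ne\emptyset$ and $\operatorname{diam}_dA\le t\operatorname{diam}_dB$, then $\operatorname{diam}_\rho A\le2\eta(3t)\operatorname{diam}_\rho B$.*

For this, take $x\in A\cap B$ and $z\in B$ with $d(x,z)\ge\frac13\operatorname{diam}_dB$, and let $y$ range over $A$.

## 3. Proof of Theorem 1

First, $\Gamma$ has girth at least $5$. Otherwise a shortest cycle consists of a short path $P$ and a vertex $u_1$ adjacent to both ends of $P$. No induced cycle of length at least $5$ can contain $P\cup\{u_1\}$, contrary to weak branching.

Hence $W=W_\Gamma$ is hyperbolic. Any of the cycles $H_i$ generates the reflection group of a right-angled hyperbolic polygon. So $W$ is non-elementary, and the compact space $\partial W$ has no isolated points.

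Fix a metric $\rho$ quasisymmetric to $d$, and define $p\ge1$ by
$$(2m-5)^{p-1}=n.$$
We show that $(\partial W,\rho)$ has positive $p$-dimensional Hausdorff measure.

### Step 1. Averages

For adjacent vertices $u,w$, a *$(u,w)$-word* is an infinite word $s_1s_2\cdots$ with $s_{k+1}\in\operatorname{Lk}(u)\setminus\{s_k\}$ for all $k\ge0$, where $s_0=w$. Distinct neighbours of $u$ do not commute, so such a word is normal and spells a geodesic ray. We also write $s_1s_2\cdots$ for its endpoint.

Let $K(u,w)\subset\partial W$ be the set of these endpoints. It is compact, since by (V1) the endpoint depends continuously on the word. The generator $u$ commutes with every $s_k$, so it fixes $K(u,w)$ pointwise.

Fix an edge $P_*=[u_*,v_*]$. The sets $K(u_*,v_*)$ and $K(v_*,u_*)$ are disjoint. Indeed, words $s_1s_2\cdots$ and $t_1t_2\cdots$ of the two kinds have no letter in common, as $\Gamma$ has no triangles. So $s_k\cdots s_1t_1\cdots t_k$ is geodesic and the two rays diverge. Put
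$$f(\xi)=\operatorname{dist}_\rho\bigl(\xi,K(v_*,u_*)\bigr).$$
This function is $1$-Lipschitz for $\rho$, vanishes on $K(v_*,u_*)$, and has a positive minimum on $K(u_*,v_*)$.

A *strategy* for $(u,w)$ generates a random $(u,w)$-word as follows. Given $s_0,\dots,s_k$, it names an $n$-element subset of $\operatorname{Lk}(u)\setminus\{s_k\}$, and $s_{k+1}$ is drawn uniformly from that subset. For $g\in W$ let
$$F(g;u,w)=\sup_{\text{strategies}}\ \mathbb E\,f(g\cdot s_1s_2\cdots).$$
(If $\Gamma$ is $(n+1)$-regular, as it will be for Theorem 2, there is only one strategy and $F$ is an ordinary average.)

Since $u$ fixes $K(u,w)$ pointwise,
$$F(gu;u,w)=F(g;u,w).\tag{1}$$
A strategy consists of a first subset $A$ and, for each $s\in A$, an arbitrary strategy for $(u,s)$. Hence
$$F(g;u,w)=\max_{\substack{A\subset\operatorname{Lk}(u)\setminus\{w\}\\ |A|=n}}\ \frac1n\sum_{s\in A}F(gs;u,s).\tag{2}$$

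For a short path $P$ with ends $u,v$, let $u',v'$ be their respective neighbours in $P$, and set
$$\Delta(g,P)=|F(g;u,u')-F(g;v,v')|.$$
By the choice of $f$, we have $\Delta(1,P_*)>0$.

### Step 2. The key inequality

The *centre* of a short path is the clique $c([u,v])=\{u,v\}$ or $c([u,w,v])=\{w\}$.

**Lemma 3.** *For every $g\in W$ and every short path $P$, there is a nonempty set $\mathcal Q$ of short paths with distinct centres such that $c(P)\to c(Q)$ for all $Q\in\mathcal Q$, and*
$$\Delta(g,P)^p\le\sum_{Q\in\mathcal Q}\Delta\bigl(g\,c(Q),Q\bigr)^p.\tag{3}$$

*Proof.* Name the ends of $P$ so that $F(g;u,u')\ge F(g;v,v')$. Let $\{u_1,\dots,u_n\}$ attain the maximum in (2) for $F(g;u,u')$, and take cycles $H_1,\dots,H_n$ as in the definition of weak branching. Let $v_i$ be the neighbour of $v$ in $H_i\setminus P$. The $v_i$ are distinct, so they form one of the sets allowed in (2) for $F(g;v,v')$. Therefore
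$$\Delta(g,P)\le\frac1n\sum_{i=1}^n\bigl(F(gu_i;u,u_i)-F(gv_i;v,v_i)\bigr).\tag{4}$$

Fix $i$. The cycle $H_i$ consists of $P$ and a path $u=x_0,x_1,\dots,x_k,x_{k+1}=v$, where $x_1=u_i$, $x_k=v_i$ and $k\le m-2$. For $1\le j\le k$ put
$$L_j=F(gx_j;x_{j-1},x_j),\qquad R_j=F(gx_j;x_{j+1},x_j).$$
The $i$-th summand of (4) is $L_1-R_k$. We telescope along the sequence $L_1,R_1,L_2,R_2,\dots,L_k,R_k$. Its consecutive differences are
$$|L_j-R_j|=\Delta\bigl(gx_j,[x_{j-1},x_j,x_{j+1}]\bigr),\qquad |R_j-L_{j+1}|=\Delta\bigl(gx_jx_{j+1},[x_j,x_{j+1}]\bigr).$$
The first equality is the definition of $\Delta$. The second follows from (1) and $x_jx_{j+1}=x_{j+1}x_j$. So $L_1-R_k$ is at most a sum of $2k-1\le2m-5$ terms $\Delta(g\,c(Q),Q)$, in which $c(Q)$ runs through the vertices and edges of the path $x_1,\dots,x_k$.

Let $\mathcal Q$ consist of these paths $Q$, for all $i$. Their centres are distinct because the paths $H_i\setminus P$ are disjoint. No $x_j$ commutes with every letter of $c(P)$, because $H_i$ is an induced cycle of length at least $5$. Thus $c(P)\to c(Q)$. Finally, (4) and Hölder's inequality give
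$$\Delta(g,P)^p\le\Bigl(\frac1n\sum_{Q\in\mathcal Q}\Delta(g\,c(Q),Q)\Bigr)^p\le\frac{\bigl(n(2m-5)\bigr)^{p-1}}{n^p}\sum_{Q\in\mathcal Q}\Delta(g\,c(Q),Q)^p.$$
The coefficient equals $1$ by the choice of $p$. ∎

### Step 3. Iteration

Form a tree $T$ with root $(1,P_*)$, in which the children of $(g,P)$ are the pairs $(g\,c(Q),Q)$ given by Lemma 3. The successive centres leading from the root to a node $(g,P)$, omitting that of the root, form a normal sequence with product $g$. Different nodes give different sequences.

By (N), a node is therefore determined by $g$. We regard $T$ as a subset of $W$ and write $\Delta(g)$ for $\Delta(g,P)$. Also by (N), every infinite branch of $T$ lies on a geodesic ray from $1$, with consecutive nodes at distance $1$ or $2$.

For every node $(g,P)$ we have
$$\Delta(g)\le\operatorname{diam}_\rho S(g).\tag{5}$$
Indeed, let $u$ be either end of $P$. Then $u'\in c(P)$, and the first letter of a $(u,u')$-word does not commute with $u'$. So the normal sequence for $g$ stays normal when any $(u,u')$-word is appended, and hence $gK(u,u')\subset S(g)$. Both values of $F$ that define $\Delta(g)$ thus lie between the infimum and supremum of $f$ on $S(g)$. Since $f$ is $1$-Lipschitz, (5) follows.

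### Step 4. Covers

Let $U\subset\partial W$ be open and nonempty. Choose the integer $r\ge0$ with $\lambda^{r+1}<\operatorname{diam}_dU\le\lambda^r$, and put
$$T_U=\bigl\{g\in T:\ |g|\in\{r,r+1\},\ S(g)\cap U\ne\emptyset\bigr\}.$$
Every infinite branch of $T$ with endpoint in $U$ meets $T_U$.

By (V2), any two elements of $T_U$ are at distance at most $C_0+2$. So $|T_U|$ is bounded independently of $U$. By (5), (V1) and (Q), each $g\in T_U$ satisfies $\Delta(g)\le2\eta(3C_0/\lambda)\operatorname{diam}_\rho U$. Hence there is a constant $C$, independent of $U$, such that
$$\sum_{g\in T_U}\Delta(g)^p\le C(\operatorname{diam}_\rho U)^p.$$

Now let $\mathcal U$ be a finite cover of $\partial W$ by nonempty open sets. The finite set $Z=\bigcup_{U\in\mathcal U}T_U$ meets every infinite branch of $T$. Start with $\Delta(1)^p$ and apply (3) repeatedly to each term whose node is not in $Z$. This process stops, since every branch meets $Z$ at bounded depth. We obtain
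$$0<\Delta(1)^p\le\sum_{g\in Z}\Delta(g)^p\le C\sum_{U\in\mathcal U}(\operatorname{diam}_\rho U)^p.$$

The Hausdorff measure of a compact metric space can be computed with finite open covers. So $(\partial W,\rho)$ has positive $p$-dimensional Hausdorff measure. As $\rho$ was arbitrary, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Let $\Gamma_q$ be the point–line incidence graph of the projective plane over $\mathbb F_q$. It is connected, bipartite and $(q+1)$-regular, and it has no $4$-cycles. In particular, all its hexagons are induced.

**Lemma 4.** *The graph $\Gamma_q$ has weak $(q,6)$-branching.*

*Proof.* Let $P$ be a short path with ends $u,v$. List their neighbours outside $P$ as $u_1,\dots,u_q$ and $v_1,\dots,v_q$, in any order. By duality we may assume that $u$ is a point.

If $P=[u,w,v]$, let $x_i$ be the point where the lines $u_i$ and $v_i$ meet. Take $H_i=(u,u_i,x_i,v_i,v,w)$.

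If $P=[u,v]$, choose any point $x_i\ne u$ on the line $u_i$, and let $y_i$ be the line through $x_i$ and $v_i$. Take $H_i=(u,u_i,x_i,y_i,v_i,v)$.

In both cases the points $x_i$ lie off the line in $P$. They are distinct because the lines $u_i$ meet only at $u$. In the second case $y_i$ meets $v$ only at $v_i$, so the lines $y_i$ are distinct and miss $u$. Hence the $H_i$ are hexagons that pairwise meet exactly in $P$. ∎

**Lemma 5.** *Let $\Gamma$ be a connected graph of girth at least $5$ in which every vertex has valence at least $2$. Then $\Gamma$ is an induced subgraph of a flag triangulation, with no induced $4$-cycle, of a closed connected orientable surface.*

*Proof.* Choose a cyclic order of the edges at each vertex, and thicken $\Gamma$ accordingly to an oriented surface with boundary. Each boundary circle follows a closed walk $(v_i)_{i\in\mathbb Z/\ell}$ in $\Gamma$. The walk may repeat vertices, but it always leaves a vertex by the next edge in the cyclic order. Thus $v_{i+2}\ne v_i$, and so $\ell\ge5$.

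Attaching a disc to $\Gamma$ along each of these walks gives a closed connected orientable surface. Triangulate each disc using new vertices $a_i,b_i$ $(i\in\mathbb Z/\ell)$ and $z$, with triangles
$$v_iv_{i+1}a_i,\qquad a_ia_{i+1}v_{i+1},\qquad a_ia_{i+1}b_i,\qquad b_ib_{i+1}a_{i+1},\qquad b_ib_{i+1}z.$$
Every new cell contains a new vertex, and the neighbours of a new vertex stay distinct after attaching. So the result is a simplicial complex in which $\Gamma$ is induced.

Give the vertices $v_i,a_i,b_i,z$ the levels $0,1,2,3$ respectively. No level contains a cycle of length less than $5$, and each edge lies in one level or joins consecutive levels. The lower neighbours of $a_i$ are $v_i,v_{i+1}$, and those of $b_i$ are $a_i,a_{i+1}$.

Let $\gamma$ be an induced cycle of length $3$ or $4$. We claim that it bounds one of the listed triangles.

Suppose first that $\gamma$ contains a vertex $z$. If $\gamma$ has length $3$, it is $b_ib_{i+1}z$. If it has length $4$, the vertex opposite $z$ is some $a_i$. But the two neighbours of $a_i$ in level $2$ are adjacent, which gives a chord.

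Otherwise the top level of $\gamma$ is $1$ or $2$. The two cases differ only in notation, so assume it is $1$. After shifting indices, $\gamma$ has consecutive vertices $x,a_1,\dots,a_r,y$, where $1\le r\le3$ and $x,y$ have level $0$ and may be equal.

- If $r=1$, then $\{x,y\}=\{v_1,v_2\}$ is an edge, so $\gamma$ is $v_1v_2a_1$.
- If $r=2$ and $\gamma$ has length $3$, then $x=y\in\{v_1,v_2\}\cap\{v_2,v_3\}=\{v_2\}$, so $\gamma$ is $a_1a_2v_2$.
- If $r\ge2$ and $\gamma$ has length $4$, the absence of chords forces $x=v_1$ and $y=v_{r+1}$. These vertices are adjacent if $r=2$ and equal if $r=3$. Either way $v_1v_2v_3$ is a $3$-cycle within one level, which is impossible.

This proves the claim. Finally, there is no $4$-clique: its four triangles would form a sphere and so make up the whole surface, which has more than four vertices. Hence the triangulation is flag. ∎

To identify the boundary we use, as [CDSS] do, the following theorem of Fischer [Fi]; see also [Sw, Theorem 2 and Remark 5.4].

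> If $\Lambda$ is the $1$-skeleton of a flag triangulation of a closed connected orientable surface of positive genus, and $W_\Lambda$ is hyperbolic, then $\partial W_\Lambda$ is the Pontryagin sphere.

*Proof of Theorem 2.* Apply Lemma 5 to $\Gamma_q$, and let $\Lambda_q$ be the $1$-skeleton of the triangulation. If $\Gamma_q$ has $E$ edges, then it has at most $2E/3$ vertices. At most $E/3$ discs were attached, since each boundary walk has length at least $6$. So the surface has Euler characteristic at most $0$, and its genus is positive. By the theorems of Moussong and Fischer, $W_{\Lambda_q}$ is hyperbolic with Pontryagin sphere boundary.

Since $\Gamma_q$ is induced in $\Lambda_q$, Tits' criterion shows that $W_{\Gamma_q}$ embeds isometrically in $W_{\Lambda_q}$. A visual metric on $\partial W_{\Lambda_q}$ therefore restricts to one on $\partial W_{\Gamma_q}$. Quasisymmetries restrict to subsets and Hausdorff dimension is monotone, so Theorem 1 and Lemma 4 give
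$$\operatorname{Confdim}(\partial W_{\Lambda_q})\ge\operatorname{Confdim}(\partial W_{\Gamma_q})\ge1+\frac{\log q}{\log7}.$$
The right side tends to infinity with $q$. Conformal dimension is a finite quasi-isometry invariant, so the groups $W_{\Lambda_q}$ lie in infinitely many quasi-isometry classes. ∎
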